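\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}_L}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Stability of closed elasticae in spheres and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
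\keywords{Elastica, space form, stability, cut-and-paste, torus knot.}
\subjclass[2020]{49Q10 and 53A04.}

\begin{abstract}
We prove that for all $d\geq3$ and $L>0$, the sphere $\Sp^d$ and the hyperbolic space $\Hy^d$ each contain exactly one stable closed elastica of length $L$ up to congruence, and we identify it. This extends the Langer--Singer theorem from $\R^3$ to the curved space forms. In $\Sp^3$ the stable curve is knotted whenever $L>4\pi$ and $L\notin2\pi\Z$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper the cut-and-paste method of Miura and Yoshizawa \cite{MY1,MY2} is used to find all stable closed elasticae in spheres and hyperbolic spaces of dimension at least three.

Let $\M^d$ be the sphere $\Sp^d$ or the hyperbolic space $\Hy^d$, with sectional curvature $G=1$ or $G=-1$, respectively. The \emph{bending energy} of a closed curve $\gamma$ in $\M^d$ is
\[
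\B[\gamma]:=\int_\gamma|\kappa|^2\,ds,
\]
where $\kappa$ is the geodesic curvature vector. For $L>0$ we study $\B$ on the set
\[
\A:=\{\gamma\in W^{2,2}(\R/L\Z;\M^d)\mid |\gamma'|\equiv1\}.
\]
Writing $\mathcal{L}$ for the length, we call $\gamma\in\A$ a \emph{closed elastica} if it is critical for $\B+\lambda\mathcal{L}$ with some $\lambda\in\R$. Local minimizers of $\B$ in $\A$ are closed elasticae, and they are called \emph{stable}. Two curves are \emph{congruent} if they differ by an isometry and a reparametrization.

In $\R^3$ the picture has been complete since the 1980s. Langer and Singer found all closed elasticae, among them infinitely many torus knots \cite{LS_knot}, and proved that only the once covered circle is stable \cite{LS_85}. Our purpose is to answer the same question in $\Sp^d$ and $\Hy^d$. Since there are no dilations, the answer now depends on $L$.

Earlier results on stability in curved space forms mainly concern dimension two. Langer and Singer treated free elasticae ($\lambda=0$) in $\Sp^2$ and $\Hy^2$ \cite{LS_JDG}, and the functional $\B+\lambda\mathcal{L}$ on $\Sp^2$ \cite{LS_87}; see also \cite{Jakob}. Closed elasticae in $\Hy^2$ are described in \cite{Heller,MS}. They generate constrained Willmore tori of revolution, and from that side one knows the stability threshold of the circle \cite{KL} and the critical points of low energy \cite{HHN}. In dimension three the elastica equation can be integrated explicitly \cite{LS_JDG,Kaw}, but as far as we know it has remained open which closed solutions are stable.

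We begin with the result for spheres.

\begin{theorem}\label{thm:sphere}
Let $d\geq3$ and $L>0$. Put $m:=\lfloor\frac{L}{2\pi}\rfloor$, $\alpha:=\frac{2\pi m}{L}$ and $\beta:=\frac{2\pi(m+1)}{L}$. Up to congruence, the only stable closed elastica of length $L$ in $\Sp^d$ is
\begin{equation}\label{eq:helix}
\gamma_L(s)=\Bigg(\sqrt{\frac{\beta^2-1}{\beta^2-\alpha^2}}\,e^{i\alpha s},\ \sqrt{\frac{1-\alpha^2}{\beta^2-\alpha^2}}\,e^{i\beta s}\Bigg)\in\Sp^3\subset\C^2.
\end{equation}
\end{theorem}

This curve is a small circle if $L<2\pi$ and an $m$-fold great circle if $L=2\pi m$. For every other length it is an embedded $(m,m+1)$-torus curve. For instance, if $4\pi<L<6\pi$, then the only stable closed elastica in $\Sp^3$ is a trefoil. In $\R^3$, by comparison, minimization within a torus knot class collapses to a multiply covered circle \cite{Miura26,RvdM}.

The main step is to exclude non-planar elasticae of non-constant curvature, and it adapts the proof of \cite[Theorem 1.3]{MY2}. There a curve is cut at a vertex, one part is rotated about the tangent line, and segments are removed and inserted to restore the constraints. The competitor has the same energy but is too irregular to be a local minimizer. Our curves contain no segments, so we make the two moves infinitesimally, and at all vertices at once. The second variation then equals the symplectic area of a polygon in the Lie algebra of the isometry group. It follows that a stable curve turns about its axis by a multiple of $\pi$ in each period of the curvature. A contour integral shows that a non-planar closed elastica never does so.

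The same argument works in hyperbolic space, where the outcome is different.

\begin{theorem}\label{thm:hyp}
Let $d\geq3$ and $L>0$. Up to congruence, there is exactly one stable closed elastica $\gamma_L$ of length $L$ in $\Hy^d$. It lies in a totally geodesic plane. It is a once covered circle if $L\leq2\sqrt3\,\pi$, and a convex oval with exactly four vertices if $L>2\sqrt3\,\pi$.
\end{theorem}

These curves are the profiles of the homogeneous tori and the two-lobed Delaunay tori in \cite{HHN}. The oval is specified by \eqref{eq:oval} below. Since global minimizers exist, the two theorems have a common consequence.

\begin{corollary}\label{cor:global}
If $d\geq3$, then every local minimizer of $\B$ in $\A$ is a global minimizer.
\end{corollary}

We also obtain the stable critical points of the functional considered in \cite{LS_87}.

\begin{corollary}\label{cor:penalized}
Let $d\geq3$ and $\lambda\in\R$. The local minimizers of $\B+\lambda\mathcal{L}$ among closed $W^{2,2}$-immersions are precisely the following curves.
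\begin{itemize}
\item[(i)] In $\Sp^d$: the once covered circles of curvature $\sqrt{\lambda-2}$ if $\lambda\geq2$, and the $m$-fold great circles with $-\frac{4m+2}{m^2}<\lambda<\frac{4m-2}{m^2}$.
\item[(ii)] In $\Hy^d$: the once covered circles of curvature $\sqrt{\lambda+2}$ if $\lambda>-\frac23$.
\end{itemize}
\end{corollary}

The assumption $d\geq3$ is needed for uniqueness. On $\Sp^2$ and $\Hy^2$ each regular homotopy class contains a minimizer of length $L$, so there are several stable curves. By our theorems at most one of them remains stable when a third dimension is added. The same kind of transition occurs for flat-core curves \cite{MY2}. We do not classify the stable curves for $d=2$.

Section~\ref{sect:prelim} collects the equations, the second variation and the symmetries of elasticae. Section~\ref{sect:cut} contains the cut-and-paste argument. Theorem~\ref{thm:sphere} is proved in Section~\ref{sect:sphere}, and Theorem~\ref{thm:hyp} and the corollaries in Section~\ref{sect:hyp}.

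\section{Preliminary}\label{sect:prelim}

We equip $\R^{d+1}$ with $\langle x,y\rangle:=Gx_0y_0+x_1y_1+\dots+x_dy_d$ and take $\M^d=\{\langle x,x\rangle=G\}$, with $x_0>0$ if $G=-1$. For $\gamma\in\A$ we have $\kappa=\gamma''+G\gamma$ and $\langle\gamma'',\gamma''\rangle=|\kappa|^2+G$. After fixing $\gamma(0)$ by an isometry, the direct method gives a global minimizer of $\B$ in $\A$.

Let $\g$ be the Lie algebra of skew endomorphisms of $(\R^4,\langle\cdot,\cdot\rangle)$. We write $(X\wedge Y)Z:=\langle X,Z\rangle Y-\langle Y,Z\rangle X$ and use the invariant form $(A,A'):=-\frac12\tr(AA')$. Then
\begin{equation}\label{eq:wedge}
(X\wedge Y,A)=\langle AX,Y\rangle,\qquad [A,X\wedge Y]=AX\wedge Y+X\wedge AY.
\end{equation}

\subsection{Elasticae and the second variation}

We recall some standard facts from \cite{LS_JDG,LS_87}; see also \cite{Miura_survey} for the multiplier and regularity arguments in the Sobolev setting. A closed elastica $\gamma$ is smooth. If it is not a geodesic, then it lies in a totally geodesic $\M^3\subset\R^4$ and has a Frenet frame,
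\[
\gamma'=T,\quad T'=kN-G\gamma,\quad N'=-kT+\tau B,\quad B'=-\tau N,
\]
whose curvature and torsion satisfy
\begin{equation}\label{eq:EL}
k''+(a+G-\tau^2)k=0,\qquad k^2\tau=c,\qquad\text{where } a:=\tfrac12(k^2-\lambda),
\end{equation}
with a constant $c$. If $c\neq0$, then $k>0$ and $\gamma$ is \emph{non-planar}. If $c=0$, then $\gamma$ is \emph{planar}, that is, contained in a totally geodesic $\M^2$. In that case $k$ is the signed curvature, $\tau=0$, and $B$ is constant. A curve which is stable in $\M^d$ is also stable in this $\M^3$. From now on geodesics are excluded unless they are mentioned.

Put $F:=aT+k'N+k\tau B$. By \eqref{eq:EL} we have $F'=-G(a\gamma+kN)$. With $\Lambda:=a+k^2+2G$ and $\nu:=1+Ga$ we get $\gamma'''+\Lambda\gamma'=F+GT$, and hence
\begin{equation}\label{eq:linear}
\mathscr{L}\gamma:=\gamma''''+(\Lambda\gamma')'+\nu\gamma=0.
\end{equation}
For $V,W\in W^{2,2}(\R/L\Z;\R^{d+1})$ we define
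\[
Q(V,W):=\int_0^L\big(\langle V'',W''\rangle-\Lambda\langle V',W'\rangle+\nu\langle V,W\rangle\big)\,ds,\qquad Q(V):=Q(V,V).
\]
The corresponding quadratic form on scalar functions is denoted by $q$. On $\A$ the functionals $Q$ and $\B$ differ by a constant, and $Q(\gamma,\cdot)=0$ by \eqref{eq:linear}. Therefore
\begin{equation}\label{eq:exact}
\B[\tilde\gamma]-\B[\gamma]=Q(\tilde\gamma)=Q(\tilde\gamma-\gamma)\qquad\text{for all }\tilde\gamma\in\A.
\end{equation}

\begin{lemma}\label{lem:second}
If $\gamma$ is stable, then $Q\geq0$ on
\[
\mathcal{T}:=\{V\in W^{2,2}(\R/L\Z;\R^{d+1})\mid\langle V,\gamma\rangle\equiv0,\ \langle V',\gamma'\rangle\equiv0\}.
\]
If in addition $\gamma$ does not span $\R^{d+1}$, then $q\geq0$ on $W^{2,2}(\R/L\Z)$.
\end{lemma}

\begin{proof}
The map $\tilde\gamma\mapsto(\langle\tilde\gamma,\tilde\gamma\rangle,\langle\tilde\gamma',\tilde\gamma'\rangle)$ is smooth from $W^{2,2}$ to $W^{2,2}\times W^{1,2}$. For periodic functions $\phi_0,\phi_1\in W^{2,2}$ and $\sigma\in\R$, the field $V=G\phi_0\gamma+\phi_1\gamma'-\sigma\kappa$ satisfies $\langle V,\gamma\rangle=\phi_0$ and $\langle V',\gamma'\rangle=G\phi_0+\phi_1'+\sigma k^2$. As $k\not\equiv0$, the differential of the map at $\gamma$ is onto. So near $\gamma$ the set $\A$ is a submanifold with tangent space $\mathcal{T}$, and the first claim follows from \eqref{eq:exact}. For the second, take $V=\varphi e$ with a unit vector $e$ orthogonal to the span of $\gamma$.
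\end{proof}

\subsection{Momentum}

What follows is a matrix form of the Killing fields and cylindrical coordinates of Langer and Singer \cite{LS_JDG,LS_knot}. Differentiation shows that
\[
\mu:=\gamma\wedge F-k\,T\wedge N\in\g
\]
is constant. We have $(\mu,\mu)=k^2+G|F|^2$ and $\det\mu=Gc^2$. Hence the characteristic polynomial of $\mu$ is $(x^2+h^2)(x^2+Gf^2)$, where $f,h\geq0$ satisfy
\begin{equation}\label{eq:fh}
h^2+Gf^2=k^2+G|F|^2,\qquad fh=|c|.
\end{equation}
If $G=1$ we choose $h\leq f$. For $u:=k^2$, equation \eqref{eq:fh} gives
\begin{equation}\label{eq:cubic}
(u')^2=4\Pi(u),\qquad \Pi(u):=(u-h^2)(f^2-Gu)-\tfrac14u(u-\lambda)^2.
\end{equation}
In particular, if $G=1$ and $k$ is not constant, then $h<f$ and $h^2\leq u\leq f^2$.

Suppose that $h>0$ and $h^2\neq Gf^2$. By \eqref{eq:fh} the curvature does not vanish, and we take $k>0$. The space $P:=\ker(\mu^2+h^2)$ is a Euclidean plane, and $\mu^2=-Gf^2$ on $P^\perp$. We identify $P$ with $\C$ so that $\mu$ acts as $ih$. The component of $\gamma$ in $P$ is $w=(Gf^2-h^2)^{-1}(\mu^2+Gf^2)\gamma$. From $\mu\gamma=GF$ and $\mu^2T=-GaF+kk'\gamma-k^2T$ we obtain
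\[
\langle\mu^2\gamma,\gamma\rangle=-|F|^2,\qquad\langle\mu\gamma,T\rangle=Ga,\qquad\langle\mu^3\gamma,T\rangle=-a(f^2+Gh^2),
\]
and consequently
\begin{equation}\label{eq:w}
|w|^2=\frac{u-h^2}{f^2-Gh^2},\qquad \im(\bar ww')=-\frac{ha}{f^2-Gh^2}.
\end{equation}

\begin{lemma}\label{lem:lambda}
A non-planar closed elastica in $\Hy^3$ has non-constant curvature and satisfies $\lambda>0$.
\end{lemma}

\begin{proof}
Here $f,h>0$. Write $\gamma-w=\sqrt{1+|w|^2}\,(\cosh z\,e_0+\sinh z\,e_1)$ in an orthonormal basis of $P^\perp$ with $\mu e_0=fe_1$. By \eqref{eq:w},
\[
f(1+|w|^2)z'=\langle\mu(\gamma-w),T\rangle=-\frac{f^2a}{f^2+h^2}.
\]
Since $z$ is periodic, $a$ vanishes somewhere, and so $\lambda>0$. If $k$ were constant, then \eqref{eq:EL} would give $a\equiv\tau^2+1>0$.
\end{proof}

\subsection{Vertices}\label{subsect:vertex}

Let $\gamma$ be a closed elastica in $\M^3$ whose curvature is positive and not constant. Then $k$ has a least period $\ell$, and $L=n\ell$ for an integer $n\geq1$. After a shift of the parameter, the \emph{vertices}, that is, the zeros of $k'$, are $s_j:=j\ell/2$ with $j\in\Z$. By uniqueness for \eqref{eq:EL}, we have $k''(s_j)\neq0$, and $k$ and $\tau$ are even about each $s_j$.

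Let $R_j$ be the isometry which fixes $\gamma(s_j),N(s_j)$ and reverses $T(s_j),B(s_j)$. It maps the frame $(\gamma,T,N,B)$ at $s$ to $(\gamma,-T,N,-B)$ at $2s_j-s$. Hence $S:=R_{j+1}R_j$ shifts the frame by $\ell$ and is independent of $j$. We have
\[
S^n=\mathrm{id},\qquad R_j=S^jR_0,\qquad R_j\mu R_j^{-1}=-\mu.
\]

\begin{definition}[Rotational elastica]
A closed elastica in $\M^3$ is \emph{rotational} if $h>0$ and $k$ is not constant.
\end{definition}

Every non-planar closed elastica with non-constant curvature is rotational. For a rotational elastica, $R_j$ preserves $P$ and $P^\perp$. It is a reflection on $P$ because it anticommutes with $\mu$, and on $P^\perp$ because $\det R_j=1$. Thus $S$ acts on $P=\C$ as multiplication by $e^{i\Theta}$ for some $\Theta\in\R/2\pi\Z$.

\section{The instability of non-planar elasticae with non-constant curvature}\label{sect:cut}

Throughout this section $\gamma$ is a rotational elastica in $\M^3$. At each vertex $s_j$ we consider
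\[
\xi_j:=N\wedge B,\qquad \eta_j:=G\,\gamma\wedge T+k\,T\wedge N+\tau\,N\wedge B.
\]
The element $\xi_j$ generates the rotations about the tangent line. The element $\eta_j$ maps each frame vector at $s_j$ to its derivative, so it describes the displacement caused by inserting a short arc at the vertex. Put
\[
\Omega(A,A'):=(\mu,[A,A']),\qquad A,A'\in\g.
\]

The next lemma is our version of the cut-and-paste trick.

\begin{lemma}\label{lem:cut}
Suppose that $\gamma$ is stable. Let $A_j\in\g$ and $x_j,t_j\in\R$ be $2n$-periodic sequences with
\[
A_j-A_{j-1}=x_j\xi_j-t_j\eta_j,\qquad\sum_{j=1}^{2n}t_j=0.
\]
Unless all $x_j$ and $t_j$ vanish, we have $\sum_{j=1}^{2n}\Omega(A_{j-1},A_j)>0$.
\end{lemma}

\begin{proof}
Choose a $2n$-periodic sequence $b_j$ with $b_j-b_{j-1}=t_j$, and set
\[
V:=A_j\gamma+b_j\gamma'\quad\text{on }(s_j,s_{j+1}).
\]
The jump of the $r$-th derivative at $s_j$ is $[V^{(r)}]=x_j\xi_j\gamma^{(r)}+t_j(\gamma^{(r+1)}-\eta_j\gamma^{(r)})$. The vector in parentheses is obtained by differentiating only the coefficients of $\gamma^{(r)}$ in the frame. Now $\gamma'''=-(k^2+G)T+k'N+k\tau B$, and $k'=\tau'=0$ at $s_j$. Thus
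\[
[V]=[V']=0,\qquad [V'']=x_jkB,\qquad [V''']=(t_jk''-x_jk\tau)N.
\]
In particular $V\in W^{2,2}$, and $V\in\mathcal{T}$ because the $A_j$ are skew.

Let $W\in\mathcal{T}$. Differentiating \eqref{eq:linear} gives $\mathscr{L}V=-b_j\big((\Lambda'\gamma')'+\nu'\gamma\big)$ on $(s_j,s_{j+1})$. Since $\Lambda'=3kk'$ vanishes at the vertices and $\langle W,\gamma\rangle=\langle W',\gamma'\rangle=0$, the integral of $\langle\mathscr{L}V,W\rangle$ over this interval is zero. Integration by parts therefore yields
\begin{equation}\label{eq:QVW}
Q(V,W)=\sum_{j=1}^{2n}\Big((t_jk''-x_jk\tau)\langle W,N\rangle-x_jk\langle W',B\rangle\Big)\Big|_{s=s_j}.
\end{equation}

By \eqref{eq:wedge} we have $[\xi_j,\mu]=-k\tau\,\gamma\wedge N-k\,T\wedge B$ at $s_j$, and the identity $\mu'(s_j)=0$ reads $[\eta_j,\mu]=-k''\gamma\wedge N$. So for all $x,t\in\R$,
\begin{equation}\label{eq:bracket}
[x\xi_j-t\eta_j,\mu]=(tk''-xk\tau)\,\gamma\wedge N-xk\,T\wedge B.
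\end{equation}
At $s_j$ we also have $\langle V,N\rangle=(\gamma\wedge N,A_j)$ and $\langle V',B\rangle=(T\wedge B,A_j)$. Taking $W=V$ in \eqref{eq:QVW}, we get
\[
Q(V)=\sum_{j=1}^{2n}\big([A_j-A_{j-1},\mu],A_j\big)=\sum_{j=1}^{2n}\Omega(A_{j-1},A_j).
\]
This is nonnegative by Lemma~\ref{lem:second}. If it is zero, then $Q(V,W)=0$ for all $W\in\mathcal{T}$, and this forces the jumps to vanish. Indeed, $\phi B$ and $\phi T+(\phi'/k)N$ belong to $\mathcal{T}$ for every smooth periodic $\phi$. Inserting the former into \eqref{eq:QVW} gives $x_j=0$ for all $j$, and then the latter gives $t_j=0$.
\end{proof}

We next construct polygons $(A_j)$ to which the lemma applies. Let $\ft\subset\g$ be the two-dimensional abelian subalgebra preserving $P$ and $P^\perp$. It contains $\mu$, so $\Omega(\ft,\g)=0$. On $\ft$ we have $\Ad R_j=-\mathrm{id}$ and $\Ad S=\mathrm{id}$.

The $(-1)$-eigenspace of $\Ad R_j$ in $\g$ is spanned by $\gamma\wedge T$, $\gamma\wedge B$, $N\wedge T$, $N\wedge B$ at $s_j$, and it contains $\xi_j$ and $\eta_j$. By \eqref{eq:bracket} and $k''(s_j)\neq0$, no nontrivial combination of $\xi_j$ and $\eta_j$ commutes with $\mu$. Hence
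\begin{equation}\label{eq:split}
\ker(\Ad R_j+\mathrm{id})=\R\xi_j\oplus\R\eta_j\oplus\ft.
\end{equation}

\begin{lemma}\label{lem:plane}
Suppose that $\gamma$ is stable. Let $\fn\subset\g$ be a plane, identified with $\C$ in such a way that $\Ad R_0$ and $\Ad R_1$ act on $\fn$ as orthogonal reflections and $\Omega(\zeta,\zeta')=\rho\im(\bar\zeta\zeta')$ with a constant $\rho>0$. Then $\Ad S$ acts on $\fn$ as multiplication by $e^{-2\pi i/n}$.
\end{lemma}

\begin{proof}
The map $\Ad S$ is multiplication by $e^{2\pi ip/n}$ with $p\in\{0,\dots,n-1\}$. Assume that $p\leq n-2$. After a rotation of $\C$ we have $\Ad R_0\,\zeta=-\bar\zeta$. Then $E_j:=e^{ijp\pi/n}\in\fn$ is reversed by $\Ad R_j$. By \eqref{eq:split} there are unique $x_j,t_j\in\R$ and $Z_j\in\ft$ with
\[
E_j+Z_j=x_j\xi_j-t_j\eta_j.
\]
Here $(x_j,t_j)\neq(0,0)$, since $\Omega(E_j,\cdot)\neq0$. The map $\Ad S$ sends $E_j,\xi_j,\eta_j$ to $E_{j+2},\xi_{j+2},\eta_{j+2}$, so $x_j,t_j,Z_j$ depend only on the parity of $j$.

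Let $y_j:=\cos\frac{j(p+1)\pi}{n}$. As $1\leq p+1\leq n-1$, the sums of $y_j$ over the even and over the odd indices in $\{1,\dots,2n\}$ both vanish. Thus $\sum y_jt_j=0$ and $\sum y_jZ_j=0$. Moreover $y_jE_j=\zeta_j-\zeta_{j-1}$ for the $2n$-periodic sequence
\[
\zeta_j:=\sum_{\pm}\frac{e^{ij\psi_\pm}}{2(1-e^{-i\psi_\pm})},\qquad\psi_+:=\frac{(2p+1)\pi}{n},\quad\psi_-:=-\frac{\pi}{n}.
\]
Hence there is a $2n$-periodic sequence $A_j\in\zeta_j+\ft$ with $A_j-A_{j-1}=y_jx_j\xi_j-y_jt_j\eta_j$. The frequencies $\psi_\pm$ are distinct modulo $2\pi$, so
\[
\sum_{j=1}^{2n}\Omega(A_{j-1},A_j)
=2n\rho\sum_\pm\frac{\sin\psi_\pm}{16\sin^2(\psi_\pm/2)}
=\frac{n\rho}{4}\Big(\cot\frac{(2p+1)\pi}{2n}-\cot\frac{\pi}{2n}\Big)\leq0.
\]
Since $y_0=1$, this contradicts Lemma~\ref{lem:cut}.
\end{proof}

There are always two such planes, and we compare them.

\begin{proposition}\label{prop:resonance}
If $\gamma$ is stable, then $\Theta\equiv0\pmod\pi$. If moreover $G=-1$, then $n\leq2$ and $\Theta\equiv2\pi/n\pmod{2\pi}$.
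\end{proposition}

\begin{proof}
Let $G=1$. Write $\mu=fJ'+hJ$, where $J'$ and $J$ are quarter turns of $P^\perp$ and $P$, extended by zero. Then $S=\exp(\Phi J'+\Theta J)$ for some $\Phi$. The algebra $\g=\mathfrak{so}(4)$ is the sum of two ideals $\g_\pm\cong\mathfrak{so}(3)$ with $J_\pm:=J'\pm J\in\g_\pm$. Let $\fn_\pm$ be the orthogonal complement of $J_\pm$ in $\g_\pm$, with the complex structure $i=\frac12\ad J_\pm$.

The map $\Ad R_j$ is a rotation of $\g_\pm$ reversing $J_\pm$, so it is a reflection on $\fn_\pm$. Since $\mu=\frac{f+h}{2}J_++\frac{f-h}{2}J_-$, for nonzero $A\in\fn_\pm$ we have
\[
\Omega(A,iA)=([\mu,A],iA)=(f\pm h)(A,A)>0.
\]
Finally, $\Ad S=e^{i(\Phi\pm\Theta)}$ on $\fn_\pm$. Lemma~\ref{lem:plane} gives $\Phi+\Theta\equiv\Phi-\Theta\pmod{2\pi}$.

Let $G=-1$. On the Lorentzian plane $P^\perp$ the map $S$ is a boost of finite order, hence the identity. So $R_0=R_1$ on $P^\perp$. Let $e_0$ and $e_1$ be a timelike and a spacelike unit eigenvector of this reflection. For $e\in\{e_0,e_1\}$, the maps $\Ad R_j$ are reflections on $P\wedge e\cong P$, and $\Ad S$ is the rotation through $\Theta$. For $X,X'\in P$ we obtain from \eqref{eq:wedge}
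\[
\Omega(X\wedge e,X'\wedge e)=\langle e,e\rangle\,(\mu,X\wedge X')=\langle e,e\rangle\,h\im(\bar XX').
\]
Thus Lemma~\ref{lem:plane} applies to $P\wedge e_1$, and to $P\wedge e_0$ with the conjugate complex structure. It gives $\Theta\equiv-\Theta\equiv-2\pi/n\pmod{2\pi}$, which implies the assertion.
\end{proof}

It remains to estimate $\Theta$. We use the contour integral familiar from the apsidal angle of the spherical pendulum, see \cite{Wei}. The function $u=k^2$ oscillates between two roots $0<u_2<u_3$ of $\Pi$. Since $\Pi(0)=-c^2$, the third root satisfies $u_1\leq0$, with equality only if $c=0$. Note that $\Pi>0$ on $(-\infty,u_1)$, and that $h^2\leq u_2$ by \eqref{eq:w}. Set
\[
\vartheta:=\frac{h(u-\lambda)\,du}{2(u-h^2)\sqrt{\Pi(u)}},\qquad I:=\int_{-\infty}^{u_1}\vartheta.
\]

\begin{lemma}\label{lem:angle}
We have $\ell=\int_{-\infty}^{u_1}\Pi^{-1/2}\,du$ and $\Theta\equiv\pi\pm I\pmod{2\pi}$. If $\lambda\neq h^2$, then $w$ has no zeros and $\arg w$ changes by $\pm\pi\pm I$ over one period. Here the signs are left unspecified.
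\end{lemma}

\begin{proof}
On the complement of $(-\infty,u_1]\cup[u_2,u_3]$ in $\C$ there is a holomorphic branch of $\sqrt\Pi$. Its boundary values on the two sides of a slit are real and opposite. Both $\Pi^{-1/2}$ and $\vartheta/du$ are $O(|u|^{-3/2})$ at infinity. By \eqref{eq:cubic} and Cauchy's theorem, $\ell=\int_{u_2}^{u_3}\Pi^{-1/2}du=\int_{-\infty}^{u_1}\Pi^{-1/2}du$.

By \eqref{eq:w}, the integral of $(\arg w)'$ over one period is $-\int_{u_2}^{u_3}\vartheta$. If $\lambda\neq h^2$, then $\Pi(h^2)=-\frac14h^2(h^2-\lambda)^2<0$. So $u_1<h^2<u_2$, the function $w$ has no zeros, and $\vartheta$ has a simple pole at $h^2$ with residue $\pm i$. The residue theorem gives $\int_{u_2}^{u_3}\vartheta=\pm\pi\pm I$.

If $\lambda=h^2$, then $\vartheta$ has no pole and $\int_{u_2}^{u_3}\vartheta=I$. In this case $u_2=h^2$. Hence $w$ has exactly one zero in each period, which is simple because $k''\neq0$ at the vertices. It adds $\pi$ to $\Theta$.
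\end{proof}

\begin{proposition}\label{prop:nonplanar}
Every non-planar closed elastica with non-constant curvature is unstable in $\M^3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:resonance} and Lemma~\ref{lem:angle}, it suffices to prove $0<I<\pi$. Put $v_1:=-u_1>0$. We first note that $v_1+\lambda>0$. This is clear if $\lambda\geq0$. If $\lambda<0$, then $G=1$ by Lemma~\ref{lem:lambda}, and $\Pi(\lambda)=(\lambda-h^2)(f^2-\lambda)<0$ shows that $\lambda>u_1$. The substitution $v=-u$ now gives
\[
I=\int_{v_1}^\infty\frac{h\,dv}{(v+h^2)\sqrt{v-(v+h^2)g(v)}}>0,\qquad g(v):=\frac{4(f^2+Gv)}{(v+\lambda)^2},
\]
and $g(v_1)=v_1/(v_1+h^2)\in(0,1)$.

We claim that $g(v)<g(v_1)$ for $v>v_1$. For $G=-1$ this holds because the numerator of $g$ decreases and the denominator increases. Let $G=1$. On $(-\lambda,\infty)$ the derivative $g'$ has the sign of $\lambda-2f^2-v$, so we only need to exclude $\lambda>2f^2+v_1$. In that case $g$ increases on $(-\lambda,v_1]$, and this interval contains $-u_2$ since $u_2\leq f^2$. But $\Pi(u_2)=0$ means $(u_2-h^2)g(-u_2)=u_2$. Hence $g(-u_2)>1>g(v_1)$, a contradiction.

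The claim yields $v-(v+h^2)g(v)>h^2(v-v_1)/(v_1+h^2)$ for $v>v_1$. Therefore
\[
I<\int_{v_1}^\infty\frac{\sqrt{v_1+h^2}}{(v+h^2)\sqrt{v-v_1}}\,dv=\pi.\qedhere
\]
\end{proof}

\section{The stable elasticae in spheres}\label{sect:sphere}

In this section $G=1$. We write $\omega:=2\pi/L$ and $t:=\omega s$. The global minimizers are found by the usual Fourier proof of Wirtinger's inequality.

\begin{lemma}\label{lem:Fourier}
With the notation of Theorem~\ref{thm:sphere}, every $\gamma\in\A$ satisfies
\[
\B[\gamma]\geq L(1-\alpha^2)(\beta^2-1).
\]
Equality holds if and only if $\gamma$ is congruent to \eqref{eq:helix}.
\end{lemma}

\begin{proof}
Expand $\gamma=\sum_{j\in\Z}c_je^{ijt}$ with $c_j\in\C^{d+1}$ and $c_{-j}=\bar c_j$. Since $|\gamma|=|\gamma'|=1$,
\begin{align*}
\B[\gamma]-L(1-\alpha^2)(\beta^2-1)&=\int_0^L\big(|\gamma''|^2-(\alpha^2+\beta^2)|\gamma'|^2+\alpha^2\beta^2|\gamma|^2\big)\,ds\\
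&=L\omega^4\sum_{j\in\Z}(j^2-m^2)\big(j^2-(m+1)^2\big)|c_j|^2\geq0.
\end{align*}
Equality means that only the modes $\pm m$ and $\pm(m+1)$ occur. If $m\geq1$, the positive frequencies $1$, $2m$, $2m+1$, $2m+2$ in $|\gamma|^2$ are distinct. So the complex bilinear products $\bar c_m\cdot c_{m+1}$, $c_m\cdot c_m$, $c_m\cdot c_{m+1}$, $c_{m+1}\cdot c_{m+1}$ all vanish. If $m=0$, we get $c_0\cdot c_1=c_1\cdot c_1=0$ in the same way. In both cases $\gamma$ is congruent to $(r_1e^{i\alpha s},r_2e^{i\beta s})$, and $|\gamma|=|\gamma'|=1$ determines $r_1,r_2\geq0$.
\end{proof}

Next we treat the non-planar curves not covered by Proposition~\ref{prop:nonplanar}.

\begin{proposition}\label{prop:helix}
A stable non-planar closed elastica with constant curvature in $\Sp^3$ is congruent to \eqref{eq:helix}.
\end{proposition}

\begin{proof}
The torsion is constant as well, so $\gamma$ is an orbit of a one-parameter group of rotations. As $\gamma$ is closed and spans $\R^4$, we may assume
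\[
\gamma=(r_1e^{im_1t},r_2e^{im_2t}),\qquad r_1,r_2>0,
\]
with integers $1\leq m_1<m_2$. Unit speed implies $m_1\omega<1<m_2\omega$. It therefore suffices to show that $\gamma$ is unstable if $m_2\geq m_1+2$.

The coefficients of $\mathscr{L}$ are constant. By \eqref{eq:linear}, this operator multiplies $e^{ijt}$ by $\omega^4(j^2-m_1^2)(j^2-m_2^2)$. Put $\delta:=m_2^2-m_1^2$, $\delta_1:=\delta$, $\delta_2:=-\delta$, and
\[
\varphi_l:=\frac{1}{m_l}\Big((2m_l+\delta_l)e^{i(m_l+1)t}+(2m_l-\delta_l)e^{i(m_l-1)t}\Big),\qquad l=1,2.
\]
For both values of $l$ we have
\[
\langle\varphi_l,e^{im_lt}\rangle=4\cos t,\qquad\langle\partial_t\varphi_l,\partial_te^{im_lt}\rangle=2(m_1^2+m_2^2)\cos t.
\]
Hence $V:=(\varphi_1/r_1,-\varphi_2/r_2)$ belongs to $\mathcal{T}$. By Parseval's identity,
\[
Q(V)=2L\omega^4\sum_{l=1}^2\frac{H(2m_l,\delta_l)}{r_l^2m_l^2},\qquad H(y,x):=y^4+(1+3x-x^2)y^2+(1-x)x^2.
\]
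For $y=2m_1$ we have $\delta\geq2y+4$, so $\delta^2-3\delta-1\geq y^2$ and $H(y,\delta)<0$. For $y=2m_2\geq6$ we have $\delta\geq2y-4\geq\frac43y$ and $1+\delta\leq y^2/4$, so
\[
H(y,-\delta)\leq y^2\big(y^2-\tfrac34\delta^2+1-3\delta\big)<0.
\]
Thus $Q(V)<0$, and $\gamma$ is unstable by Lemma~\ref{lem:second}.
\end{proof}

In the remaining case one dimension is unused, and local minimality implies global minimality. The same mechanism is known in low-rank semidefinite programming \cite{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The curve \eqref{eq:helix} is stable by Lemma~\ref{lem:Fourier}. Conversely, let $\gamma$ be stable. If $\gamma$ spans $\R^{d+1}$, then $d=3$ and $\gamma$ is non-planar, so the assertion follows from Propositions~\ref{prop:nonplanar} and~\ref{prop:helix}.

Otherwise $\gamma$ is a global minimizer. This is obvious for a geodesic. If $\gamma$ is not a geodesic, then $q\geq0$ by Lemma~\ref{lem:second}, and \eqref{eq:exact} gives
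\[
\B[\tilde\gamma]-\B[\gamma]=\sum_{l=0}^dq(\tilde\gamma_l)\geq0\qquad\text{for all }\tilde\gamma=(\tilde\gamma_0,\dots,\tilde\gamma_d)\in\A.
\]
Now Lemma~\ref{lem:Fourier} applies.
\end{proof}

\section{The stable elasticae in hyperbolic spaces}\label{sect:hyp}

In this section $G=-1$. By Lemma~\ref{lem:lambda} and Proposition~\ref{prop:nonplanar}, only planar curves can be stable. For a planar elastica $\gamma\subset\Hy^2\subset\R^3$, equation \eqref{eq:EL} shows that
\[
Y:=k\gamma-k'T+aN
\]
is a nonzero constant vector. By \eqref{eq:fh} we have $\langle Y,Y\rangle=f^2-h^2$ and $fh=0$. So a closed planar elastica with non-constant curvature is rotational exactly when $Y$ is timelike.

\begin{proposition}\label{prop:eight}
Let $\gamma$ be a closed planar elastica with non-constant curvature. If $\gamma$ is not rotational, then it is unstable in $\Hy^3$.
\end{proposition}

\begin{proof}
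We first show that $k$ has a zero; compare \cite{LS_JDG,MS}. Otherwise we may assume $k>0$ and use the maps of Section~\ref{subsect:vertex}, restricted to $\R^3$. The map $S$ is an orientation-preserving isometry of $\Hy^2$ of finite order, hence a rotation. It fixes the non-timelike vector $Y$, so it is the identity and $R_0=R_1$. Thus $e:=T(s_0)$ is orthogonal to $\gamma$ and $N$ at both $s_0$ and $s_1$. Let $\varphi:=\langle\gamma,e\rangle$. From $(k\gamma+N)'=k'\gamma$ we get $\int_{s_0}^{s_1}k'\varphi\,ds=0$. Hence $\varphi$ has at least three zeros in $[s_0,s_1]$.

We have $e\perp Y$. Choose $e'\neq0$ orthogonal to $e$ and $Y$. It is timelike or null, so $\psi:=\langle\gamma,e'\rangle$ never vanishes. Since $e$ and $e'$ span $Y^\perp$, the Wronskian $\varphi'\psi-\varphi\psi'$ is a nonzero constant multiple of $\langle N,Y\rangle=a$. But $a$ is strictly monotone on $[s_0,s_1]$, so $(\varphi/\psi)'$ has at most one zero there. This contradicts Rolle's theorem.

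We may thus assume $k(0)=0$ and $k'(0)>0$. Then $\langle Y,Y\rangle=f^2>0$. Let $s_*>0$ be the first maximum point of $k$. The function $k$ is odd about $0$ and even about $s_*$, and $L$ is a multiple of $4s_*$. Put $e_0:=\gamma(0)$ and $e_2:=-Y/f$, and complete these vectors to an orthonormal basis by $e_1$. Then $\langle N,e_2\rangle=-a/f$ and
\[
\gamma=\sqrt{1+x^2}\,(\cosh z\,e_0+\sinh z\,e_1)+xe_2,\qquad x=k/f,\quad z(0)=0.
\]
Computing $\det(\gamma,T,e_2)$, we find $(1+x^2)z'=a/f$ for a suitable sign of $e_1$. So $z'$ is a function of $k^2$, and closedness gives $z(s_*)=0$. It follows that $-\lambda/2=a(0)<0<a(s_*)$. With some $r>0$ we now have
\begin{gather*}
fT(0)=-\tfrac\lambda2e_1+k'(0)e_2,\qquad fN(0)=k'(0)e_1+\tfrac\lambda2e_2,\\
\gamma(s_*)=\cosh r\,e_0+\sinh r\,e_2,\quad T(s_*)=e_1,\quad N(s_*)=-\sinh r\,e_0-\cosh r\,e_2.
\end{gather*}
On $[0,s_*]$ define
\[
\chi:=\big\langle\gamma,\ k'(0)e_1+\tfrac\lambda2(e_2+\tanh r\,e_0)\big\rangle.
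\]
Then $\mathscr{L}\chi=0$ and $\chi'(0)=\chi(s_*)=0$. Moreover,
\[
\chi(0)=-\tfrac\lambda2\tanh r,\quad\chi'''(0)=fk'(0),\quad\chi'(s_*)=k'(0),\quad\chi''(s_*)=-\frac{\lambda k(s_*)}{2\cosh r}.
\]
Extend $\chi$ to be even about $0$ and odd about $s_*$. The result is a $4s_*$-periodic function of class $W^{2,2}$. Geometrically, it folds the curve out of its plane along the tangent lines at the vertices and the inflection points. Since $\Lambda$ and $\nu$ are even about $0$ and $s_*$, integration by parts gives
\[
q(\chi)=\frac{L}{s_*}\big(\chi'(s_*)\chi''(s_*)+\chi(0)\chi'''(0)\big)<0,
\]
where the derivatives are taken within $[0,s_*]$. By Lemma~\ref{lem:second}, $\gamma$ is unstable.
\end{proof}

We turn to the rotational case.

\begin{proposition}\label{prop:oval}
Let $\gamma$ be a planar rotational elastica which is stable in $\Hy^3$. Then $L>2\sqrt3\,\pi$, and $\gamma$ is a convex oval with exactly four vertices. It is determined by $L$ up to congruence.
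\end{proposition}

\begin{proof}
Here $f=0$ and $u_1=0$. With $D(v):=(v+\lambda)^2+4(v+h^2)$, the integrals in Lemma~\ref{lem:angle} become
\[
I(\lambda,h)=\int_0^\infty\frac{h}{(v+h^2)\sqrt v}\,\frac{v+\lambda}{\sqrt{D(v)}}\,dv,\qquad
\ell(\lambda,h)=2\int_0^\infty\frac{dv}{\sqrt{vD(v)}}.
\]
We regard them as smooth functions on $\R\times(0,\infty)$. In $I$, the first factor has integral $\pi$ and the second has modulus less than one. So $|I|<\pi$, and $\Theta\not\equiv0\pmod{2\pi}$. Proposition~\ref{prop:resonance} then gives $n=2$ and $\Theta\equiv\pi$, that is,
\begin{equation}\label{eq:oval}
I(\lambda,h)=0,\qquad 2\ell(\lambda,h)=L.
\end{equation}

We show that this system has at most one solution. Let $M_j:=\int_0^\infty v^{j-1/2}D^{-3/2}\,dv$ for $j=0,1,2$. Differentiation gives
\[
I_\lambda=4hM_0,\quad I_h=4(M_1-\lambda M_0),\quad\ell_\lambda=-2(M_1+\lambda M_0),\quad\ell_h=-8hM_0,
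\]
where for $I_h$ one first substitutes $v=h^2x$. We have $I>0$ for $\lambda\geq0$, and $I\to-\pi$ as $\lambda\to-\infty$. Hence $\{I=0\}$ is the graph of a smooth function $\lambda_*:(0,\infty)\to(-\infty,0)$, and $\lambda_*'=-I_h/I_\lambda<0$. The substitution $v\mapsto(\lambda^2+4h^2)/v$ shows that $M_2=(\lambda^2+4h^2)M_0$. By the Cauchy--Schwarz inequality,
\[
\frac{d}{dh}\,\ell(\lambda_*(h),h)=\frac{\ell_hI_\lambda-\ell_\lambda I_h}{I_\lambda}=\frac{8(M_1^2-M_0M_2)}{I_\lambda}<0.
\]
So $L$ determines $h$ and $\lambda$. By \eqref{eq:EL} and \eqref{eq:cubic} it determines $k$ up to a shift, and hence $\gamma$ up to congruence.

At $(\lambda,h)=(-\frac23,\frac1{\sqrt3})$ we have $D=(v+\frac43)^2$. Thus $\ell=\sqrt3\,\pi$ and
\[
I=h\int_0^\infty\Big(\frac{2}{v+\frac43}-\frac{1}{v+\frac13}\Big)\frac{dv}{\sqrt v}=0
\]
at this point. Since $k$ is not constant, $\Pi(u)=u\big(u-h^2-\frac14(u-\lambda)^2\big)$ is positive for some $u>0$, which requires $1+\lambda_*(h)-h^2>0$. The left-hand side decreases in $h$ and vanishes at $1/\sqrt3$. Hence $h<1/\sqrt3$ and $L>2\sqrt3\,\pi$.

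Finally, $\lambda<0$ implies $a>0$. By \eqref{eq:w} and Lemma~\ref{lem:angle}, $\arg w$ is strictly monotone and changes by $\pm2\pi$ along $\gamma$. So $\gamma$ is a simple closed curve with $k>0$ and $2n=4$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
A stable curve $\gamma$ exists, since a global minimizer does. It is planar, as noted at the beginning of this section. If its curvature is not constant, then by Propositions~\ref{prop:eight} and~\ref{prop:oval} we have $L>2\sqrt3\,\pi$, and $\gamma$ is the oval determined by $L$.

If the curvature is constant, then $\gamma$ is a circle. Suppose that it is covered more than once. Rotating one full turn slightly about the tangent line at $\gamma(0)$ gives curves in $\A$ which have the same energy, converge to $\gamma$, and are not of class $C^2$. As in \cite[Lemma 4.1]{MY2}, those close to $\gamma$ would be local minimizers and hence smooth, which is absurd.

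So $\gamma=(\cosh r,\sinh r\,e^{it})\in\R\times\C$, where $t=\omega s$ and $\omega=2\pi/L=1/\sinh r$. By \eqref{eq:linear}, the operator $\mathscr{L}$ multiplies $e^{ijt}$ by $\omega^4j^2(j^2-1)$. The field $V:=(4\tanh r\cos2t,\ e^{3it}+3e^{-it})$ belongs to $\mathcal{T}$, and
\[
Q(V)=24L\omega^4(3-4\tanh^2r).
\]
Lemma~\ref{lem:second} gives $\sinh r\leq\sqrt3$, that is, $L\leq2\sqrt3\,\pi$. Thus exactly one of the two cases occurs for each $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
By Theorems~\ref{thm:sphere} and~\ref{thm:hyp}, every local minimizer is congruent to a global one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:penalized}]
A local minimizer of $\B+\lambda\mathcal{L}$ is stable at its own length, so it is congruent to some $\gamma_L$. By \eqref{eq:helix} and the proof of Proposition~\ref{prop:oval}, the curves $\gamma_L$ depend continuously on $L$ up to congruence. Since $E(L):=\B[\gamma_L]$ is the minimum of $\B$ on $\A$, the curve $\gamma_L$ is a local minimizer of $\B+\lambda\mathcal{L}$ if and only if $L$ is a local minimum point of $E(L)+\lambda L$.

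In $\Sp^d$ we have $E(L)=L(1-\alpha^2)(\beta^2-1)$. On $(0,2\pi]$ this is the strictly convex function $4\pi^2/L-L$. On $(2\pi m,2\pi(m+1))$ with $m\geq1$ we have
\[
E''=\tfrac2L(\alpha^2+\beta^2-6\alpha^2\beta^2)<0,
\]
because $\alpha>\frac12$ and $\beta>1$. The left and right derivatives of $E$ at $2\pi m$ are $-\frac{4m-2}{m^2}$ and $\frac{4m+2}{m^2}$. This gives (i).

In $\Hy^d$ we have $E(L)=4\pi^2/L+L$ for $L\leq2\sqrt3\,\pi$, where $E'$ increases from $-\infty$ to $\frac23$. For larger $L$ the ovals form a smooth family, and $\gamma_L$ is critical for $\B+\lambda_*(h(L))\mathcal{L}$, where $h(L)$ is determined by \eqref{eq:oval}. Hence $E'(L)=-\lambda_*(h(L))$. Both $\lambda_*$ and $h(L)$ are strictly decreasing, so $E'$ decreases strictly from $\frac23$. This gives (ii).
\end{proof}

\end{document}
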